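# No Maximal Language for Tractable Marginalization

Claude

*Autonomous unpublished manuscript*

## Abstract

A tractable probabilistic model is a language: a checkable syntax together with an algorithm that computes all marginals. Broadrick et al. (2025) showed that one prominent language, multilinear polynomials given by arithmetic circuits, misses some functions with tractable marginalization. Can a better language express them all? We show that, under standard assumptions, none can. Assume indistinguishability obfuscation and one-way permutations. Unless the polynomial hierarchy collapses, *every* language needs superpolynomial size for some Boolean functions whose marginals have polynomial size Boolean circuits. This holds even for languages that allow negative values and arbitrary inference algorithms. With slightly superpolynomial security and derandomization, we obtain an exact characterization: a language expressing all functions with polynomial time marginalization exists if and only if an optimal propositional proof system exists. Along the way we show, unconditionally, that marginalization can be $\mathsf P$-complete.

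## 1. Introduction

Research on tractable models looks for ever more succinct ways of writing down functions whose marginals are easy to compute. Decision diagrams, sum-product networks and determinantal point processes are all steps in this search, and all are special cases of arithmetic circuits computing multilinear polynomials. Broadrick et al. (2025) asked whether these circuits are maximally expressive-efficient. Assuming $\mathsf{FP}\ne\#\mathsf P$, they found an affine function with tractable marginalization that has no small uniform circuits.

Their result concerns one language, and their function can simply be added to it. The question that motivated their work therefore remains. *Is there any language that succinctly expresses every function with tractable marginalization?*

There is reason for hope. If we only want marginals of prefixes in a fixed variable order, autoregressive models are such a language: the clipped outputs of an arbitrary circuit define conditional probabilities, and hence a distribution. Also, in the real RAM model, arithmetic circuits are complete for virtual evidence marginalization (Broadrick et al., 2025).

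We give a conditional negative answer, and identify exactly when a maximal language exists (Table 1). Here $\mathsf{PM}$ is the class of function families with polynomial time marginalization, and $\mathsf{PM/poly}$ is its nonuniform version. The first three rows would all have positive answers if $\mathsf{NP}=\mathsf{coNP}$, so some assumption is unavoidable at present.

| A language that … | exists if and only if … |
|---|---|
| captures $\mathsf{PM}$ | an optimal proof system exists |
| is at least as succinct as every other language | an optimal proof system exists |
| captures $\mathsf{PM/poly}$ | $\mathsf{NP}=\mathsf{coNP}$ |
| has an efficient compiler from marginalization circuits | never |

*Table 1. Our results, under the strong form of Assumption 2.4 and $\mathsf{prP}=\mathsf{prBPP}$. Optimal proof systems are conjectured not to exist.*

The proof has three steps. We first pack exponentially many tractable functions into a single one (Section 3). We then construct circuits that appear to compute marginals, but that no efficient procedure can repair into true marginals (Section 4). Finally, from a formula $\psi$ we define a function that is tractable when $\psi$ is unsatisfiable (Section 5). If $\psi$ is satisfiable, any short description passing a simple test would perform the impossible repair. Short descriptions are thus refutations of $\psi$.

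## 2. Tractable Languages

### 2.1 Marginal Tables

Let $\Omega=\{0,1,*\}$. For $m\in\Omega^n$, let $X_m\subseteq\{0,1\}^n$ be the subcube of points that agree with $m$ wherever $m$ is not $*$. We write $|x|$ for the Hamming weight of a point $x$.

**Definition 2.1 (Marginal Tables).** The *table* of $f:\{0,1\}^n\to\mathbb Q$ is $\hat f(m)=\sum_{x\in X_m}f(x)$. A map $\Omega^n\to\mathbb Q$ is *consistent* if it is the table of some function. A family $(f_n)$ is in $\mathsf{PM}$ if $\hat f_n$ is computable in polynomial time. It is in $\mathsf{PM/poly}$ if $\hat f_n$ has polynomial size Boolean circuits, which we call *marginalization circuits*.

Equivalently, $F$ is consistent if $F(\ldots*\ldots)=F(\ldots0\ldots)+F(\ldots1\ldots)$ in every coordinate. The consistent maps form a vector space of dimension $2^n$. Fixing some arguments of a consistent map to symbols of $\Omega$ leaves a consistent map.

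### 2.2 Languages

**Definition 2.2 (Languages).** A *language* is a set $\mathcal L$ of strings, called *descriptions*, that is decidable in $\mathsf{BPP}$. Each $d\in\mathcal L$ denotes a function $f_d:\{0,1\}^{n(d)}\to\mathbb Q$ with $n(d)\le|d|$. Both $n(d)$ and $\hat f_d(m)$ must be computable in time polynomial in $|d|$.

We do not require $f_d$ to be nonnegative, and a description may carry a certificate of its own validity. Affine systems and determinantal point processes form languages. So do the finally multilinear circuits of Broadrick et al. (2025): include a unary degree bound, and check multilinearity by polynomial identity testing. This also covers d-DNNFs, read as arithmetic circuits. Some check on descriptions is essential, since otherwise "all circuits that happen to be consistent" is a vacuous answer to our question.

**Definition 2.3 (Capturing).** A language *captures* a class of families if every family in the class has descriptions of polynomial length. The descriptions need not be efficiently constructible. A language is *most succinct* if, for every other language, each description has an equivalent description in it of polynomially related length.

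**Complexity basics.** A *proof system* is a polynomial time verifier such that a formula has an accepted proof exactly when it is unsatisfiable (Cook & Reckhow, 1979). It is *optimal* if, for every proof system $Q$, each formula $\psi$ with a $Q$-proof $\xi$ has a proof of length polynomial in $|\psi|+|\xi|$ (Krajíček & Pudlák, 1989). If $\mathsf{coNP}\subseteq\mathsf{MA}$, the polynomial hierarchy collapses (Boppana et al., 1987). The hypothesis $\mathsf{prP}=\mathsf{prBPP}$ implies $\mathsf{MA}=\mathsf{NP}$. It holds if $\mathsf E$ requires exponential size circuits (Impagliazzo & Wigderson, 1997).

**Cryptography basics.** Let $\kappa$ be a security parameter. We write $Y\approx Y'$ if every family of *small* circuits distinguishes $Y$ from $Y'$ with advantage $o(1)$. In the *basic* form of the following assumption, small means size $\kappa^{O(1)}$. In the *strong* form, it means size $\kappa^{O(\log\log\kappa)}$. Circuits, statements and witnesses handled by the primitives have size polynomial in $\kappa$.

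**Assumption 2.4.** The following polynomial time primitives exist.

1. An injective generator $\mathrm{PRG}:\{0,1\}^\kappa\to\{0,1\}^{2\kappa}$ whose output on a uniform seed is $\approx$ uniform.
2. An *indistinguishability obfuscator* $\mathcal O$. For all coins, $\mathcal O(C)$ computes the same function as $C$. If $C$ and $C'$ have equal size and compute the same function, then $\mathcal O(C)\approx\mathcal O(C')$.
3. *Noninteractive witness indistinguishable proofs* for $\mathsf{NP}$. A randomized prover turns a witness into a proof that a deterministic verifier always accepts. No false statement has an accepted proof. Proofs made from two witnesses for the same statement are $\approx$.

Items 1 and 3 follow from item 2 and one-way permutations (Goldreich & Levin, 1989; Bitansky & Paneth, 2015). Jain et al. (2021) construct obfuscation from well studied assumptions.

### 2.3 Maximal Languages

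**Theorem 2.5.** *Under the basic assumption, if a language captures the Boolean families in $\mathsf{PM/poly}$, then $\mathsf{coNP}\subseteq\mathsf{MA}$. Conversely, if $\mathsf{NP}=\mathsf{coNP}$, then some language captures all of $\mathsf{PM/poly}$.*

**Theorem 2.6.** *Under the strong assumption and $\mathsf{prP}=\mathsf{prBPP}$, the following are equivalent.*

1. *There is a most succinct language.*
2. *Some language captures $\mathsf{PM}$.*
3. *Some language captures the Boolean families in $\mathsf{PM}$.*
4. *There is an optimal proof system.*

The Boolean functions in our proofs equal $1$ on exactly half of their inputs. Both theorems therefore also hold with probability distributions in place of Boolean functions.

One special case needs no cryptography, and it shows where the difficulty lies.

**Proposition 2.7.** *Suppose every description in $\mathcal L$ denotes a Boolean function. If $\mathcal L$ captures the Boolean families in $\mathsf{PM/poly}$, then $\mathsf{coNP}\subseteq\mathsf{MA}$.*

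*Proof.* Take a 3-CNF $\psi$ with $\ell$ clauses and $v$ variables, and give each occurrence of a variable its own copy. Let $S_1$ be the $7^\ell$ assignments to the copies that satisfy all clauses. Let $S_2$ be the $2^v$ assignments in which copies of the same variable agree. The two sets are disjoint exactly when $\psi$ is unsatisfiable. In that case $1_{S_1}+1_{S_2}$ is Boolean and has a polynomial size marginalization circuit.

The complement of $S_1\cup S_2$ is a union of polynomially many explicit subcubes. Given a description, check that its marginals on these subcubes vanish and that its total is $7^\ell+2^v$. A Boolean function can pass only if $S_1\cap S_2=\emptyset$. ∎

This argument fails for general languages. Arithmetic circuits describe $1_{S_1}+1_{S_2}$ whether or not $\psi$ is satisfiable. In general we know only that a description is consistent, which is a linear condition.

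## 3. Indexing Tractable Functions

We repeatedly use the following algorithm. We identify a string $z\in\{0,1\}^k$ with the polynomial of degree less than $k$ whose coefficients are its bits, and write $z(i)$ for its value at $i\in\mathbb F_q$.

**Theorem 3.1 (Guruswami & Sudan, 1999).** *Given $N$ distinct pairs in $\mathbb F_q^2$, whose first coordinates may repeat, and an integer $T>\sqrt{kN}$, one can list in time $\mathrm{poly}(N,q)$ all polynomials of degree at most $k$ that pass through at least $T$ of the pairs.*

The next lemma gives exponentially many functions such that each marginal query sees only a few of them.

**Lemma 3.2 (Indexing).** *For every $k$ there are functions $\Psi_z$, for $z\in\{0,1\}^k$, on $\mathrm{poly}(k)$ common variables, and points $y(z)$ computable in logarithmic space, with the following properties.*

1. *The supports of the $\Psi_z$ are disjoint. On its support, $\Psi_z(y)=(-1)^{|y|}$. Also, $\Psi_z(y(z))=1$ and $\Psi_z$ sums to zero.*
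2. *Given $m$, all $z$ with $\hat\Psi_z(m)\neq0$ can be listed, with these values, in polynomial time.*

*Proof.* Let $q$ be the least prime above $2k$. For $0\le j\le 2q$, let $e_j=1^j0^{2q-j}$. For $a\in\{0,\ldots,q-1\}$, let $\theta_a$ be $1$ at $e_{2a+2}$, $-1$ at $e_{2a+1}$, and $0$ elsewhere. The indices $j$ for which $e_j$ lies in a given subcube form an interval. So each query has $\hat\theta_a\ne0$ for at most two values of $a$.

Using $q$ blocks of $2q$ variables, set
$$\Psi_z(y)=\prod_{i\in\mathbb F_q}\theta_{z(i)}(y_i),\qquad y(z)=(e_{2z(i)+2})_{i\in\mathbb F_q}.$$
Property 1 holds because distinct polynomials $z$ differ at some $i$. For property 2, note that $\hat\Psi_z(m)=\prod_i\hat\theta_{z(i)}(m_i)$. There are at most $2q$ pairs $(i,a)$ with $\hat\theta_a(m_i)\ne0$, and a nonzero product requires $z$ to pass through $q$ of them. Since $q>\sqrt{2kq}$, Theorem 3.1 applies. ∎

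To turn a construction into a family $(f_n)$, we pad with unused variables so that different parameters give different $n$. We use the parity function at the remaining lengths. The lemma already answers an open question of Broadrick et al. (2025).

**Corollary 3.3.** *There is a Boolean family in $\mathsf{PM}$ whose marginalization problem is $\mathsf P$-complete.*

*Proof.* Let $g$ be the circuit value problem, and let $f(y)=(|y|\bmod2)+\sum_zg(z)\Psi_z(y)$. By Lemma 3.2, $f$ is Boolean and tractable, and $f(y(z))=g(z)$. ∎

## 4. Irreparable Circuits

In this section we cut a hidden hole into the table of a product function. A circuit for the damaged table looks undamaged from a typical query, and looks like the zero circuit from inside the hole. We show that no consistent table agrees with both views.

### 4.1 Random Blocks

Say that $m,u\in\Omega^b$ *meet* if $X_m\cap X_u$ is a single point. In each coordinate, $m$ excludes exactly one symbol for $u$: the symbols $0,1,*$ exclude $1,0,*$, respectively. So $m$ meets exactly $2^b$ words. The sum of $(-1)^{|x|}$ over $X_m\cap X_u$ is $\pm1$ if $m$ meets $u$, and $0$ otherwise.

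For large $\kappa$, fix the following parameters.

- Let $\rho=\lceil3\log_2\kappa\rceil$, $\eta=2^{-\rho}$ and $b=100\rho$.
- Let $q$ be the least prime in $[\kappa^2,2\kappa^2]$.
- Let $M$ be the power of two with $\eta/2<M(2/3)^b\le\eta$.
- Let $P\subseteq\Omega^b$ be a greedily chosen maximal set with pairwise Hamming distances above $2\rho$.

Note that $3^b$, $M$ and $q$ are polynomial in $\kappa$.

**Definition 4.1 (Blocks).** For $U=(u_1,\ldots,u_M)\in(\Omega^b)^M$, the *block* $g_U$ has $b$ *position* variables $x$ and $\log_2M$ *slot* variables $t$. It is given by
$$g_U(x,t)=(-1)^{|x|}\,\mathbf 1[x\in X_{u_t}].$$
Let $\mu_U(m)$ be the number of $t$ such that $m$ meets $u_t$.

We write a query as $(m,m')$, with position part $m$ and slot part $m'$, and omit $m'$ when it consists of stars. Then
$$\hat g_U(m,m')\ne0\ \Rightarrow\ \mu_U(m)>0,\qquad\qquad \mu_U(m)=1\ \Rightarrow\ \hat g_U(m)\ne0.\tag{1}$$

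For a coloring $c:P\to\mathbb F_q$, let $P_a=c^{-1}(a)$. Let $D_U$ and $D_{U,a}$ be the distributions on $P$ and $P_a$ with probabilities proportional to $\mu_U$. If the total weight is zero, use a fixed point of $P$ instead.

A random color class has far more than $2^b$ points. As a result, the support of a consistent map cannot favor it.

**Lemma 4.2 (Sampling).** *For uniform $U$ and $c$, the following holds except with probability $O(\kappa^{-10})$. For every $a\in\mathbb F_q$ and every consistent $E:\Omega^b\to\mathbb Q$,*
$$\Pr_{p\sim D_{U,a}}[E(p)\ne0]\le\Pr_{p\sim D_U}[E(p)\ne0]+\kappa^{-3}.$$

The proof is in Appendix A.1.

### 4.2 Products with a Hole

Consider the following experiment. Choose uniformly a coloring $c$, a tuple $\mathbf U=(U_i)_{i\in\mathbb F_q}$, and a polynomial $\tau\in\{0,1\}^\kappa$. Let $\Phi_{\mathbf U}$ be the product of the blocks $g_{U_i}$ on disjoint variables. Given these choices, independently draw two queries with free slots:
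$$m^A\sim\prod_iD_{U_i},\qquad\qquad m^B\sim\prod_iD_{U_i,\tau(i)}.$$
The experiment can be sampled in polynomial time up to statistical error $2^{-\kappa}$, which we absorb into $o(1)$ terms.

**Lemma 4.3 (Forcing).** *With probability $1-o(1)$ over $c$ and $\mathbf U$, every $\tau$ and every consistent $E$ on the variables of $\Phi_{\mathbf U}$ satisfy*
$$\Pr[E(m^B)\ne0]\le\Pr[E(m^A)\ne0]+2/\kappa.$$

*Proof.* By a union bound, Lemma 4.2 holds for all $q$ pairs $(U_i,c)$. Replace $D_{U_i,\tau(i)}$ by $D_{U_i}$ for one $i$ at a time. For any fixed queries to the other blocks, $E$ is a consistent map of $m_i$. Each replacement thus lowers the probability by at most $\kappa^{-3}$, and $q\kappa^{-3}\le2/\kappa$. ∎

Define the *label* of $m\in\Omega^b$ to be $\lambda(m)=c(p)$ if $m$ is within distance $\rho$ of some $p\in P$. Such a $p$ is unique. If there is none, let $\lambda(m)=\bot$. The *hole* is
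$$B_\tau=\{(m_i)_{i\in\mathbb F_q}:\ \lambda(m_i)=\tau(i)\text{ for at least }q/2\text{ indices }i\}.$$

We use three circuits, each taking a query $(m,m')$ and returning an integer.

- $A_{\mathbf U}$ computes $\hat\Phi_{\mathbf U}$.
- $Z$ always returns $0$.
- $H$ returns $0$ if $m\in B_\tau$, and $\hat\Phi_{\mathbf U}(m,m')$ otherwise.

These circuits and those of Appendix B are padded to one polynomial size.

**Lemma 4.4 (Hiding).** *Under Assumption 2.4,*

1. $(\mathcal O(H),\mathbf U,m^A)\approx(\mathcal O(A_{\mathbf U}),\mathbf U,m^A)$, *and*
2. $(\mathcal O(H),m^B)\approx(\mathcal O(Z),m^B)$.

*Moreover, $\hat\Phi_{\mathbf U}(m^B)\ne0$ with probability $1-o(1)$.*

The first part says that the hole cannot be found from outside. The second says that the rest of the function cannot be found from inside. We prove both in Appendix B.

### 4.3 Repair Is Impossible

A *repair circuit* is a randomized circuit $R$ such that, for every string $C$ and every fixing of its coins, $R(C,\cdot)$ is a consistent map on the variables of $\Phi_{\mathbf U}$.

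**Proposition 4.5.** *Under Assumption 2.4, every small repair circuit satisfies $\varepsilon_A+\varepsilon_B\ge1-o(1)$, where*
$$\varepsilon_A=\Pr[R(\mathcal O(A_{\mathbf U}),m^A)\ne\hat\Phi_{\mathbf U}(m^A)],\qquad \varepsilon_B=\Pr[R(\mathcal O(Z),m^B)\ne0].$$

*Proof.* Let $C=\mathcal O(H)$ and $E=R(C,\cdot)-\hat\Phi_{\mathbf U}$. By Lemma 4.4(1), $\Pr[E(m^A)\ne0]\le\varepsilon_A+o(1)$.

The map $E$ is consistent. Given $(c,\mathbf U,\tau)$, it is independent of both queries. So Lemma 4.3 gives $\Pr[E(m^B)\ne0]\le\varepsilon_A+o(1)$. Since $\hat\Phi_{\mathbf U}(m^B)\ne0$ with probability $1-o(1)$, we get
$$\Pr[R(C,m^B)=0]\le\varepsilon_A+o(1).$$
By Lemma 4.4(2), this same probability is at least $1-\varepsilon_B-o(1)$. ∎

The $o(1)$ term is uniform over all circuits within a given small size bound, because we may take the worst circuit for each $\kappa$.

**Corollary 4.6.** *Under the basic assumption, no language has a polynomial time compiler that turns every marginalization circuit for a Boolean function into a description of that function.*

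*Proof.* Let $o(x,t)$ be the parity of all position variables. Both $o$ and $o+\Phi_{\mathbf U}$ are Boolean. Given $C$, compile the circuit that computes $\hat o+C$. If the result is a description $d$ on the right number of variables, let $R(C,\cdot)=\hat f_d-\hat o$. Otherwise let $R(C,\cdot)=0$. Hardwiring suitable coins makes the test for descriptions errorless. Then $R$ is a small repair circuit with $\varepsilon_A=\varepsilon_B=0$, contradicting Proposition 4.5. ∎

## 5. Descriptions as Refutations

Corollary 4.6 does not yet bound the length of descriptions, since each $\Phi_{\mathbf U}$ has a short one. We now place all obfuscations of all the circuits $A_{\mathbf U}$ inside one function. A short description of that function must then act as a repair circuit.

### 5.1 A Function for Unsatisfiable Formulas

For a formula $\psi$ with $|\psi|\le\kappa$ and a string $C$, let $s_{\psi,C}$ be the following $\mathsf{NP}$ statement:

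> Either $\psi$ is satisfiable, or $C$ is a possible output of $\mathcal O$ on $Z$ or on some $A_{\mathbf U}$.

An *index* is a tuple $z=(\psi,\xi,C,\pi)$. Here $\xi$ is a string of length at most $\kappa$, and $\pi$ is a purported witness indistinguishable proof of $s_{\psi,C}$. We encode indices by strings of one length $k=\mathrm{poly}(\kappa)$.

Let $S$ be a set of pairs $(\psi,\xi)$ in which every $\psi$ is unsatisfiable. Call $z$ *valid* if $(\psi,\xi)\in S$ and $\pi$ is accepted. For a valid index, soundness implies that $C$ computes the table of a function $h_z$ that is either $0$ or some $\Phi_{\mathbf U}$. Let $o(y,x,t)=(|y|+|x|)\bmod 2$, where $x$ collects all position variables, and define
$$f_S(y,x,t)=o(y,x,t)+\sum_{z\text{ valid}}\Psi_z(y)\,h_z(x,t).$$
The number of variables $N(\kappa)$ is polynomial and does not depend on $S$.

**Lemma 5.1.** *The function $f_S$ is Boolean and equals $1$ on half of its inputs. Given a membership test for $S$, its table is computable in time $\mathrm{poly}(\kappa)$.*

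*Proof.* At each point, at most one term of the sum is nonzero, and that term equals $(-1)^{|y|+|x|}$. So $f_S$ is Boolean. Each $\Psi_z$ sums to zero, so $f_S$ has the same total as $o$.

For a query $(m_0,m,m')$, use Lemma 3.2 to list all $z$ with $\hat\Psi_z(m_0)\ne0$. Discard the invalid ones, and add the numbers $\hat\Psi_z(m_0)\,C(m,m')$ to $\hat o(m_0,m,m')$. ∎

### 5.2 Testing a Description

For a map $G:\Omega^{N(\kappa)}\to\mathbb Q$ and an index $z$, let
$$G_z(m,m')=G(y(z),m,m')-\hat o(y(z),m,m').$$
If $G$ is consistent, then so is every $G_z$. If $G=\hat f_S$ and $z$ is valid, then $G_z=\hat h_z$.

**Definition 5.2 (The Test).** Given $(\kappa,\psi,\xi)$ and access to $G$, perform two checks with independent runs of the experiment in Section 4.2. Accept if both succeed.

- **(A)** Compute $C=\mathcal O(A_{\mathbf U})$. Prove $s_{\psi,C}$ using $\mathbf U$ and the obfuscation coins, obtaining $\pi$. For $z=(\psi,\xi,C,\pi)$, check that $G_z(m^A)=\hat\Phi_{\mathbf U}(m^A)$.
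- **(B)** Compute $C=\mathcal O(Z)$. Prove $s_{\psi,C}$ using the obfuscation coins, obtaining $\pi$. For $z=(\psi,\xi,C,\pi)$, check that $G_z(m^B)=0$.

**Proposition 5.3.** *If $(\psi,\xi)\in S$, then $\hat f_S$ always passes the test. Under Assumption 2.4, for every small size bound there is a $\kappa_0$ such that the following holds for all $\kappa\ge\kappa_0$. If $\psi$ is satisfiable, then every consistent $G$ with a circuit within that bound fails with probability at least $1/3$.*

*Proof.* In the first case both indices are valid, so both checks succeed.

Now let $\alpha$ satisfy $\psi$. Then $\alpha$ is a witness for $s_{\psi,C}$ for *every* $C$. Define $R(C,\cdot)$ as follows: prove $s_{\psi,C}$ using $\alpha$, obtaining $\pi$, and answer according to $G_{(\psi,\xi,C,\pi)}$. Since $G$ is consistent, $R$ is a small repair circuit.

Checks (A) and (B) differ from the experiments defining $\varepsilon_A$ and $\varepsilon_B$ only in the witness used for $\pi$. Fix all other randomness and apply witness indistinguishability. The checks then fail with probabilities $\varepsilon_A\pm o(1)$ and $\varepsilon_B\pm o(1)$. By Proposition 4.5, one of these is at least $1/2-o(1)$. ∎

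### 5.3 Proofs of the Main Theorems

For the converse directions we use certified circuits. Let $\mathrm{Inc}(D)$ be a polynomial size formula that is satisfiable exactly when the circuit $D$ has a malformed output or violates a consistency equation. For a proof system $Q$, let $\mathcal L_Q$ consist of circuits $D$ together with a $Q$-proof for $\mathrm{Inc}(D)$. This is a language, and $D$ itself computes the marginals.

*Proof of Theorem 2.5.* Suppose $\mathcal L$ captures the Boolean families in $\mathsf{PM/poly}$. For unsatisfiable $\psi$, take $\kappa=|\psi|$, let $\xi$ be empty, and let $S=\{(\psi,\xi)\}$. For each $\kappa$, choose the $\psi$ for which the shortest description of $f_S$ is longest. By Lemma 5.1, the resulting family is in $\mathsf{PM/poly}$. Hence a single polynomial $p(\kappa)$ bounds the description length for all unsatisfiable $\psi$.

On input $\psi$, Merlin sends a string $d$ of length at most $p(\kappa)$. Arthur checks, with error at most $1/10$, that $d\in\mathcal L$ and $n(d)=N(\kappa)$. He then runs the test six times on $\hat f_d$. If $\psi$ is unsatisfiable, a description of $f_S$ is accepted with probability at least $9/10$. If $\psi$ is satisfiable, every $d\in\mathcal L$ gives a consistent table with polynomial size circuits, so Proposition 5.3 makes Arthur reject with probability at least $9/10$. The finitely many $\psi$ with $\kappa<\kappa_0$ are handled by lookup. Thus $\mathsf{coNP}\subseteq\mathsf{MA}$.

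Conversely, if $\mathsf{NP}=\mathsf{coNP}$, then some $Q$ has polynomial length proofs for all unsatisfiable formulas, and $\mathcal L_Q$ captures $\mathsf{PM/poly}$. ∎

*Proof of Theorem 2.6.* (1 ⇒ 2 ⇒ 3) Every family $(f_n)\in\mathsf{PM}$ is itself a language, in which $1^n$ denotes $f_n$. So a most succinct language captures $\mathsf{PM}$, including its Boolean families.

(3 ⇒ 4) Let $\mathcal L$ be as in item 3. Descriptions of length at most $\kappa^{\log\log\kappa}$ have small marginalization circuits, so Proposition 5.3 gives a threshold $\kappa_0$ for them. Consider tuples $(\psi,1^\kappa,\xi,d)$ with
$$\kappa\ge\max(\kappa_0,|\psi|,|\xi|)\qquad\text{and}\qquad|d|\le\kappa^{\log\log\kappa}.$$
A tuple is a *yes* instance if $d\in\mathcal L$, $n(d)=N(\kappa)$, and $\hat f_d$ always passes the test. It is a *no* instance if one of the first two conditions fails, or if $\hat f_d$ fails the test with probability at least $1/3$. This promise problem is in $\mathsf{prBPP}$, so a deterministic polynomial time algorithm $V$ solves it.

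Accept $(1^\kappa,\xi,d)$ as a proof for $\psi$ if the length conditions hold and $V$ accepts. This is sound, because for satisfiable $\psi$ every such tuple is a no instance.

Now let $Q$ be any proof system. Let $S_\kappa$ contain the pairs $(\psi,\xi)$, both of length at most $\kappa$, such that $\xi$ is a $Q$-proof for $\psi$. By Lemma 5.1, the functions $f_{S_\kappa}$ form a Boolean family in $\mathsf{PM}$. They therefore have descriptions $d_\kappa$ of polynomial length. For all $\kappa$ above a constant $\kappa_Q\ge\kappa_0$, we have $|d_\kappa|\le\kappa^{\log\log\kappa}$.

Given a $Q$-proof $\xi$ for $\psi$, take $\kappa=\max(\kappa_Q+1,|\psi|,|\xi|)$. Then $(\psi,1^\kappa,\xi,d_\kappa)$ is a yes instance of polynomial length. So the new system is complete and simulates every $Q$.

(4 ⇒ 1) Let $Q^*$ be optimal, and let $\mathcal L$ be any language. Membership in $\mathcal L$ is in $\mathsf{BPP}=\mathsf P$. From $d\in\mathcal L$ we can compute a circuit $D_d$ for $\hat f_d$ in polynomial time. Extend any proof system by accepting each $d\in\mathcal L$ as a proof for $\mathrm{Inc}(D_d)$. Since $Q^*$ simulates this system, $f_d$ has a description in $\mathcal L_{Q^*}$ of length polynomial in $|d|$. ∎

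## 6. Related Work and Conclusion

The closest work is Broadrick et al. (2025), who introduced $\mathsf{PM}$ and separated it from uniform finally multilinear circuits. Comparisons between particular languages go back to the knowledge compilation map (Darwiche & Marquis, 2002), whose succinctness entries are now unconditional (van Bremen & Pote, 2026). Our lower bounds are conditional, but apply to all languages at once. Capelli (2019) turns certified circuits into proof systems. The splitting of occurrences in Proposition 2.7 is a standard device, going back to work on branching programs (Fortune et al., 1978). The direction from optimal proof systems to maximal languages follows a known pattern for promise classes (Köbler et al., 2003). Our contribution is the converse.

Several of our tools are borrowed. Attaching an unsatisfiable formula to a witness indistinguishable proof is the central device of Ilango (2025), building on Feige et al. (1999). Ilango et al. (2023) also combine obfuscation with $\mathsf{NP}\ne\mathsf{coNP}$ to obtain hardness. Hiding a trigger behind a pseudorandom generator is due to Sahai & Waters (2014), and the decoder in Appendix B.2 resembles a secure sketch (Dodis et al., 2008). Lemma 4.2 counts zero patterns, as in Rónyai et al. (2001), and is related to code sparsification (Khanna et al., 2024). Lemma 3.2 is a form of zero-error list decoding (Elias, 1988).

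In summary, under the stated assumptions, the search for more expressive tractable models has no last step unless optimal proof systems exist. The results also bear on neural models that predict arbitrary marginals and encourage consistency through a training loss (Liu et al., 2024). No architecture can guarantee exact consistency while retaining, with polynomial overhead, every distribution whose marginals an unconstrained network could compute.

Two questions remain. First, can the cryptographic assumption be removed from Theorem 2.5, as it can in Proposition 2.7? Second, are arithmetic circuits complete for virtual evidence marginalization on Turing machines (Koiran & Perifel, 2011)? Our method does not address this, because low-degree polynomials can be self-corrected and so cannot hide a hole.

## Impact Statement

This work is theoretical. It concerns limits on guarantees of exact inference, and we foresee no direct societal consequences.

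## A. Random Blocks

Let $\eta'=M(2/3)^b$, so that $\kappa^{-3}/4\le\eta'\le\eta\le\kappa^{-3}$. A Hamming ball of radius $2\rho$ in $\Omega^b$ has at most $(100e)^{2\rho}<2^{17\rho}$ points, while $(3/2)^b>2^{58\rho}$. By maximality of $P$, we get $|P|\ge2^b2^{41\rho}$. Hence, for large $\kappa$,
$$\eta'|P|\ge\kappa^{100}\,2^b.\tag{2}$$
For $Y\subseteq P$, write $\mu_U(Y)=\sum_{p\in Y}\mu_U(p)$. For uniform $U$, this is a sum of $M$ independent variables with values in $[0,2^b]$. Therefore
$$\mathbb E\,\mu_U(Y)=\eta'|Y|,\qquad\mathrm{Var}\,\mu_U(Y)\le2^b\eta'|Y|.\tag{3}$$

### A.1 Proof of Lemma 4.2

Let $W=\mu_U(P)$. By (2), (3) and Chebyshev's inequality, $W\ge\kappa^{100}2^b/2$ except with probability $4\kappa^{-100}$. The probability that some $p$ has $\mu_U(p)\ge b$ is at most
$$3^b\binom Mb(2/3)^{b^2}\le(3\eta)^b.$$
Fix a $U$ for which neither bad event occurs. Then $\sum_{p\in P}\mu_U(p)^2\le bW$.

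Each $p\in P$ defines a linear functional $E\mapsto E(p)$ on the $2^b$-dimensional space of consistent maps. Among the zeros of $E$ in $P$, choose a maximal set with linearly independent functionals. The zeros of $E$ in $P$ are exactly the points whose functionals lie in the span of the chosen ones. So there are at most $(|P|+1)^{2^b}\le\exp(2b2^b)$ sets of the form $Y=\{p\in P:E(p)\ne0\}$. One of them is $P$, as the table of the constant function $1$ has no zeros.

Let $\varepsilon=\kappa^{-3}$. For fixed $Y$ and $a$, Hoeffding's inequality over the coloring gives
$$\Pr_c\left[\Big|\mu_U(Y\cap P_a)-\frac{\mu_U(Y)}q\Big|>\frac{\varepsilon W}{4q}\right]\le2\exp\left(-\frac{\varepsilon^2W}{8q^2b}\right)\le2\exp\left(-\frac{\kappa^{90}2^b}{64b}\right).$$
Since $b=O(\log\kappa)$, the union bound over all $Y$ and $a$ is exponentially small. When no such deviation occurs, $\mu_U(P_a)>0$ and
$$D_{U,a}(Y)\le\frac{D_U(Y)+\varepsilon/4}{1-\varepsilon/4}\le D_U(Y)+\varepsilon.\qquad∎$$

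### A.2 Planting

To sample $U$ *planted at* $p$, choose a uniform slot $t$. Choose $u_t$ uniformly among the words that meet $p$, and all other words uniformly from $\Omega^b$. Call $c$ *balanced* if $|P_a|\ge|P|/(2q)$ for all $a$. By Chebyshev's inequality, a uniform coloring is balanced with probability $1-o(1)$.

**Lemma A.1.** *Fix a balanced $c$ and a color $a$. The following distributions of $(U,p)$ have statistical distance at most $\kappa^{-10}$:*

- *$U$ is uniform and $p\sim D_{U,a}$;*
- *$p$ is uniform in $P_a$ and $U$ is planted at $p$.*

*Moreover, let $U$ be planted at $p$. Then $\Pr[\mu_U(p)\ne1]\le\eta$, and $\Pr[\mu_U(m)>0]\le2\eta$ for every $m$ at distance more than $\rho$ from $p$.*

*Proof.* Planting at $p$ multiplies the uniform probability of $U$ by $\mu_U(p)/\eta'$. So in the second distribution, the conditional law of $p$ is again $D_{U,a}$, and the probability of $U$ is multiplied by $\mu_U(P_a)/(\eta'|P_a|)$. By (2) and (3), the statistical distance is
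$$\frac12\,\mathbb E\left|\frac{\mu_U(P_a)}{\eta'|P_a|}-1\right|\le\sqrt{\frac{2^b}{\eta'|P_a|}}\le\sqrt{2q\,\kappa^{-100}}\le\kappa^{-10}.$$

Any fixed word meets one of the unplanted words with probability at most $\eta'\le\eta$. This gives the bound on $\mu_U(p)$. In each coordinate where $m$ differs from $p$, the planted word has the symbol excluded by $m$ with probability $1/2$, independently. So it meets $m$ with probability at most $2^{-\rho}=\eta$. ∎

## B. Proof of Lemma 4.4

We apply the security of $\mathcal O$ to randomly generated pairs of equivalent circuits, with side information. This is valid by averaging, since security holds against nonuniform distinguishers.

### B.1 The View from Outside

For $w\in\{0,1\}^{2\kappa}$, define a circuit $H_w$ that contains $c$, $\mathbf U$ and $w$. On $(m,m')$, it lists all $\tau'\in\{0,1\}^\kappa$ with $\tau'(i)=\lambda(m_i)$ for at least $q/2$ indices $i$. Theorem 3.1 applies because $q/2>\sqrt{\kappa q}$. If some listed $\tau'$ has $\mathrm{PRG}(\tau')=w$, the circuit returns $0$. Otherwise it returns $\hat\Phi_{\mathbf U}(m,m')$.

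By injectivity, $H_{\mathrm{PRG}(\tau)}$ is equivalent to $H$, so we may obfuscate it instead. The tuple $(c,\mathbf U,m^A)$ is independent of $\tau$, so we may then replace $\mathrm{PRG}(\tau)$ by a uniform $w$. Except with probability $2^{-\kappa}$, this $w$ has no preimage, and $H_w$ is equivalent to $A_{\mathbf U}$. One more use of the obfuscator proves part 1.

### B.2 The View from Inside

Consider the following modified experiment.

1. Choose $c$ and $\tau$ uniformly.
2. For each $i$, choose $p_i$ uniformly in $P_{\tau(i)}$, and let $m^B=(p_i)_i$.
3. For all $i,a\in\mathbb F_q$, independently choose $U_{i,a}$ planted at $p_i$.
4. Choose a uniform polynomial $\sigma\in\{0,1\}^\kappa$, and let $U_i=U_{i,\sigma(i)}$.

For every fixed $\sigma$, the $U_i$ are independently planted at the $p_i$. By Lemma A.1, the law of $(c,\tau,\mathbf U,m^B)$ is within $o(1)$ of its law in the original experiment. It therefore suffices to prove the remaining claims here.

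By Lemma A.1, we have $\mu_{U_i}(p_i)=1$ for all $i$, except with probability $q\eta=o(1)$. By (1), this gives $\hat\Phi_{\mathbf U}(m^B)\ne0$.

For $v\in\Omega^b$, let $L_i(v)=\{a:\mu_{U_{i,a}}(v)>0\}$. If $\lambda(v)\ne\tau(i)$, then $v$ is at distance more than $\rho$ from $p_i$. Each $a$ then belongs to $L_i(v)$ independently with probability at most $2\eta$. With $\ell=\lceil q/(4\kappa)\rceil$, we get
$$\Pr[|L_i(v)|\ge\ell]\le(2e\eta q/\ell)^\ell\le2^{-\kappa/4}.$$
There are only polynomially many pairs $(i,v)$. So, with probability $1-o(1)$,
$$|L_i(v)|<q/(4\kappa)\quad\text{whenever }\lambda(v)\ne\tau(i).\tag{4}$$

Define a circuit $K_w$ that contains $c$, $\tau$, $w$ and all the $U_{i,a}$, but not $\sigma$. On $(m,m')$, it proceeds as follows.

1. If $m\in B_\tau$, return $0$. Otherwise, the set $I=\{i:\lambda(m_i)\ne\tau(i)\}$ has more than $q/2$ elements.
2. If $|L_i(m_i)|\ge q/(4\kappa)$ for some $i\in I$, return $0$.
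3. List all $\sigma'\in\{0,1\}^\kappa$ with $\sigma'(i)\in L_i(m_i)$ for every $i\in I$. There are fewer than $q^2/(4\kappa)$ pairs $(i,a)$ with $i\in I$ and $a\in L_i(m_i)$. Since $|I|>q/2=\sqrt{\kappa\cdot q^2/(4\kappa)}$, Theorem 3.1 applies.
4. If a listed $\sigma'$ has $\mathrm{PRG}(\sigma')=w$, return $\prod_i\hat g_{U_{i,\sigma'(i)}}(m_i,m_i')$. Otherwise return $0$.

When (4) holds, $K_{\mathrm{PRG}(\sigma)}$ is equivalent to $H$. Both return $0$ in the hole. Outside the hole, step 2 never returns, and by injectivity only $\sigma$ can pass step 4. If $\sigma$ is listed, the output is $\hat\Phi_{\mathbf U}(m,m')$. If it is not listed, then $\mu_{U_i}(m_i)=0$ for some $i$. By (1), $\hat\Phi_{\mathbf U}(m,m')=0$, which is again the output.

We may thus replace $\mathcal O(H)$ by $\mathcal O(K_{\mathrm{PRG}(\sigma)})$. This circuit and $m^B$ depend on $\sigma$ only through $\mathrm{PRG}(\sigma)$, which we may replace by a uniform $w$. Except with probability $2^{-\kappa}$, the circuit $K_w$ is then equivalent to $Z$. A final use of the obfuscator gives $(\mathcal O(Z),m^B)$, proving part 2. ∎
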